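# The quadratic nonlinear wave equation beyond variance blowup: a proof without paracontrolled calculus

Claude

*Autonomous unpublished manuscript*

**Abstract.** G. Li, J. Li, Liu, Oh, and Tzvetkov proved that solutions of the quadratic nonlinear wave equation on $\mathbb T^2$ with renormalized rough Gaussian data converge in law, up to the blowup time, to the solution of a wave equation forced by a Gaussian noise with Bessel covariance. We give a short proof of this theorem in its full range. We work at the critical regularity $H^{1/2}$, where multiplication by the random linear solution costs only a power of $\log N$, and remove this loss with two sharp frequency cutoffs. The smoothing of the second Picard iterate is deduced from the linear Strichartz estimate.

## 1. Introduction

### 1.1. Overview

Dispersive equations with rough random data are usually solved by expanding around the random linear solution, following McKean [10] and Bourgain [2]. The method stops when a term of the expansion acquires infinite variance. For the quadratic nonlinear wave equation (NLW) on $\mathbb T^2$, Oh and Okamoto [12] located this threshold, which is $\alpha=\frac12$ in the notation below.

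Hairer [5] showed, for the KPZ equation, that one can pass such a threshold by multiplying the noise by a vanishing constant, and that a new noise then appears in the limit. G. Li, J. Li, Oh, and Tzvetkov [9] found the same effect for the Benjamin–Bona–Mahony equation with random data. Together with Liu, they then treated the quadratic NLW [8]. Their proof uses the paracontrolled calculus of Gubinelli, Koch, and Oh [4], resonance counting, the fourth moment theorem, and a Skorokhod representation in a non-separable space of operators.

This paper proves the main theorem of [8] without these tools. No result of [8] is used.

### 1.2. Main result

Let $\mathbb T^2=(\mathbb R/2\pi\mathbb Z)^2$ carry the normalized Lebesgue measure. Write $e_n=e^{in\cdot x}$, $\langle n\rangle=(1+|n|^2)^{1/2}$, and $\vec H^s=H^s\times H^{s-1}$. Let $\pi_R$ be the projection onto the frequencies $|n|\le R$. Fix $\alpha\ge\frac12$ and set
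$$
(u_0,u_1)=\Big(\sum_{n\in\mathbb Z^2}\langle n\rangle^{\alpha-1}g_ne_n,\ \sum_{n\in\mathbb Z^2}\langle n\rangle^{\alpha}h_ne_n\Big).
$$
Here $g_n,h_n$ are standard complex Gaussians, independent except that $g_{-n}=\overline{g_n}$ and $h_{-n}=\overline{h_n}$. Consider
$$
\begin{cases}\partial_t^2u_N+(1-\Delta)u_N=u_N^2-\sigma_N,\\ (u_N,\partial_tu_N)|_{t=0}=C_{\alpha,N}(\pi_Nu_0,\pi_Nu_1),\end{cases}\tag{1.1}
$$
where
$$
C_{\alpha,N}=\Big(\sum_{|n|\le N}\langle n\rangle^{4\alpha-4}\Big)^{-1/4},\qquad \sigma_N=C_{\alpha,N}^2\sum_{|n|\le N}\langle n\rangle^{2\alpha-2}.
$$

Let $\zeta$ be the real centered Gaussian field on $\mathbb R_+\times\mathbb T^2$ with
$$
\mathbb E\big[\widehat\zeta(t,n)\overline{\widehat\zeta(t',m)}\big]=\mathbf 1_{n=m}\,J_0((t-t')|n|),\qquad J_0(r)=\frac1{2\pi}\int_0^{2\pi}\cos(r\cos\theta)\,d\theta .
$$
The limiting equation is
$$
\partial_t^2u+(1-\Delta)u=u^2+\zeta,\qquad (u,\partial_tu)|_{t=0}=(0,0).\tag{1.2}
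$$
We write $\vec u=(u,\partial_tu)$.

**Proposition 1.1.** *Let $0<s<\frac14$. Almost surely, (1.2) has a unique maximal solution $\vec u\in C([0,T_{\max});\vec H^s)$. The time $T_{\max}$ does not depend on $s$, and $0<T_{\max}<\infty$ almost surely.*

**Theorem 1.2** ([8, Theorem 1.3]). *Let $\alpha\ge\frac12$ and $\varepsilon>0$. Let $T$ be a random time with $0<T<T_{\max}$ almost surely. Then there are almost surely positive random times $T_N$ such that the smooth solution $u_N$ of (1.1) exists on $[0,T_N]$ and*
$$
\big(T_N,\vec u_N(\cdot\wedge T_N)\big)\longrightarrow\big(T,\vec u(\cdot\wedge T)\big)
$$
*in law in $\mathbb R\times C(\mathbb R_+;\vec H^{-\frac12-\varepsilon})$, with the compact-open topology in time.*

### 1.3. Remarks and comments

**Remark 1.3.** The following ideas come from earlier work.

- From [8]: the identification of $J_0$ by angular averaging, the use of the transfer theorem to define $T_N$, and the blowup argument, which rests on Zhang's test function method [14].
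- From [4]: the discovery that the second Picard iterate has extra smoothing, the sine cancellation in Lemma 5.1, and the idea of estimating two successive interactions with the linear solution together.
- The elimination of high frequencies in Section 6 is in the spirit of the classical Lyapunov–Schmidt and Feshbach reductions.

What is new here is the estimate in $H^{1/2}$ with two cutoffs (Proposition 2.2), and the use of the Strichartz estimate in place of resonance counting. Dareiotis and Gerencsér [3] simplified a version of Hairer's theorem by Itô calculus. Their argument is unrelated to ours.

**Remark 1.4.** We construct $T_N$ on the probability space of the data, without enlarging it. We do not recover the auxiliary result [8, Theorem 2.2] that the second Picard iterates converge in $W^{s,\infty}$ for all $s<\frac14$. Theorem 1.2 does not require it.

## 2. Sketch of the proof of Theorem 1.2

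### 2.1. Second Picard iterate

Let $z_N$ be the linear solution with the data in (1.1), and define
$$
\mathcal IF(t)=\int_0^t\frac{\sin((t-t')\langle\nabla\rangle)}{\langle\nabla\rangle}F(t')\,dt',\qquad \xi_N=z_N^2-\sigma_N,\qquad Z_N=\mathcal I\xi_N,\qquad Z=\mathcal I\zeta .
$$
With $w_N=u_N-z_N$, equations (1.1) and (1.2) become
$$
w_N=Z_N+2\mathcal I(z_Nw_N)+\mathcal I(w_N^2),\qquad\qquad u=Z+\mathcal I(u^2).\tag{2.1}
$$
Set
$$
X^s(T)=C([0,T];H^s)\cap C^1([0,T];H^{s-1}),\qquad \mathcal E(T)=L^2_TL^3_x\cap X^{-1/2}(T).
$$
Let $\mathcal E$ be the separable Fréchet space of functions that belong to $\mathcal E(T)$ for every $T$.

**Proposition 2.1.** *As $N\to\infty$, $Z_N$ converges in law to $Z$ in $\mathcal E$.*

### 2.2. The mixed term

Apart from the source term, the two equations in (2.1) differ only by $2\mathcal I(z_Nw_N)$. We show that this term is negligible.

**Proposition 2.2.** *Let $T_0>0$. There are events $\Omega_N$ with $\mathbb P(\Omega_N)\to1$ on which the following holds. For every $T\le T_0$ such that $u_N$ exists on $[0,T]$,*
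$$
\|\mathcal I(z_Nw_N)\|_{X^{1/3}(T)}\lesssim_{\alpha,T_0}(\log N)^{-1/10}\big(1+\|w_N\|_{L^2_TL^3_x}^2\big).
$$

The map $f\mapsto\mathcal I(z_Nf)$ is bounded on $X^{1/2}$, with norm at most a power of $\log N$. Choose cutoffs $K\ll M$ that exceed every power of $\log N$, but have $\log M\ll\sqrt{\log N}$. Then:

- interactions between two frequencies below $M$ are small, because of the factor $C_{\alpha,N}$;
- interactions between two frequencies above $K$ gain a power of $K$, which absorbs all logarithms;
- a mode below $K$ can excite modes above $M$, but their effect on the solution is small. Since there are only $O(K^2)$ low modes, this can be checked one mode at a time.

These facts give three linear inequalities, which imply Proposition 2.2. Theorem 1.2 then follows from Gronwall's inequality.

### 2.3. Organization of the paper

Section 3 collects standard tools. Proposition 2.1 is proved in Section 4, and Proposition 2.2 in Sections 5 and 6. Section 7 proves Proposition 1.1, and Section 8 proves Theorem 1.2.

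## 3. Preliminaries

### 3.1. Notations

Implicit constants may depend on $\alpha$ and on an upper bound for the times involved, but never on $N$, which is taken large. We often drop the index $N$ from $z_N$ and $w_N$. We write $\pi_R^\perp=1-\pi_R$, $S_n(t)=\sin(t\langle n\rangle)/\langle n\rangle$, and
$$
\ell=\log N,\qquad K=\exp(\ell^{1/4}),\qquad M=K^8 .
$$
Thus $\ell^CK^{-c}\to0$ for all $C,c>0$. We also set $\|F\|_{\mathcal N(T)}=\|F\|_{L^1_TH^{-1/2}}$.

### 3.2. Deterministic estimates

We use the energy estimate
$$
\|\mathcal IF\|_{X^s(T)}\lesssim\|F\|_{L^1_TH^{s-1}}.\tag{3.1}
$$
The Sobolev embeddings $H^{1/3}\subset L^3$ and $L^{3/2}\subset H^{-1/3}$ give $X^{1/3}(T)\subset\mathcal E(T)$ and
$$
\|\mathcal I(fg)\|_{X^{2/3}(T)}\lesssim\|f\|_{L^2_TL^3_x}\|g\|_{L^2_TL^3_x}.\tag{3.2}
$$

**Lemma 3.1.** *For smooth $\varphi,f$ and $R\ge1$,*
$$
\|\varphi f\|_{H^{-1/2}}+R^{1/6}\|\pi_R^\perp(\varphi\,\pi_R^\perp f)\|_{H^{-1/2}}\lesssim\|\varphi\|_{W^{-1/2,6}}\|f\|_{H^{1/2}}.
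$$

*Proof.* The fractional Leibniz rule on the torus [1, Proposition 1] states that
$$
\|fg\|_{W^{1/2,6/5}}\lesssim\|f\|_{H^{1/2}}\|g\|_{L^3}+\|f\|_{L^3}\|g\|_{H^{1/2}}.
$$
Pair $\varphi$ with $fg$, and use $\|g\|_{L^3}\lesssim\|g\|_{H^{1/2}}$ and $\|\pi_R^\perp g\|_{L^3}\lesssim R^{-1/6}\|g\|_{H^{1/2}}$, and likewise for $f$. ∎

**Lemma 3.2.** *For $0\le t\le T$,*
$$
\Big\|\int_0^te^{\pm i\tau\langle\nabla\rangle}F(\tau)\,d\tau\Big\|_{H^{-7/8}}+\|\mathcal IF(t)\|_{H^{1/8}}\lesssim\|F\|_{L^\infty_TL^1_x}.
$$

*Proof.* By Strichartz [13], solutions of $\partial_t^2v+(1-\Delta)v=0$ on $\mathbb R^2$ satisfy $\|v\|_{L^6(\mathbb R\times\mathbb R^2)}\lesssim\|\vec v(0)\|_{\vec H^{1/2}}$. By finite speed of propagation, the same holds on $[0,T]\times\mathbb T^2$. Since $W^{3/8,6}\subset L^\infty$, we get $\|e^{\pm it\langle\nabla\rangle}f\|_{L^1_TL^\infty_x}\lesssim\|f\|_{H^{7/8}}$. The bound on the first term is the dual estimate. The bound on the second follows by writing the sine in $\mathcal I$ with exponentials. ∎

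### 3.3. The random linear solution

Let $a(n)=\mathbf 1_{|n|\le N}\,C_{\alpha,N}^2\langle n\rangle^{2\alpha-2}$. Then
$$
\widehat z(t,n)=\sqrt{a(n)}\,\big(\cos(t\langle n\rangle)g_n+\sin(t\langle n\rangle)h_n\big).
$$
So $z$ is a stationary Gaussian field with variance $\sigma_N$ and covariance
$$
\rho(\tau,x)=\sum_na(n)\cos(\tau\langle n\rangle)e_n(x).
$$
We have $C_{\alpha,N}^2\sim N^{1-2\alpha}$ for $\alpha>\frac12$, and $C_{\alpha,N}^2\sim\ell^{-1/2}$ for $\alpha=\frac12$. In both cases,
$$
\sum_na(n)^2=1,\qquad a(n)\lesssim\langle n\rangle^{-1},\qquad a(n)\lesssim\ell^{-1/2}\langle n\rangle^{-1}\ \text{ for }|n|\le\sqrt N.\tag{3.3}
$$
In particular, $\|\rho(\tau)\|_{L^2}\le1$ and $\max a\to0$. From now on the two cases are treated together.

The sum of $\langle j\rangle^{-2}$ over any $O(R^2)$ lattice points is $O(\log R)$. Hence (3.3) and the Cauchy–Schwarz inequality give, uniformly in $k$,
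$$
\sum_j\frac{a(j)}{\langle k+j\rangle}\lesssim\ell,\qquad\qquad\sum_{|j|\le2M}\frac{a(j)}{\langle k+j\rangle}\lesssim\ell^{-1/2}\log M\lesssim\ell^{-1/4}.\tag{3.4}
$$
Conservation of the linear energy, (3.3), and dominated convergence give
$$
\mathbb E\sup_{t\ge0}\|\vec z(t)\|^2_{\vec H^{-1/2-\varepsilon}}=2\sum_na(n)\langle n\rangle^{-1-2\varepsilon}\longrightarrow0.\tag{3.5}
$$

### 3.4. Probabilistic tools

We use the product formula for multiple Wiener integrals $I_r$, and the equivalence of all moments on a fixed Wiener chaos [11, Chapter 1].

**Lemma 3.3.** *Let $f$ be a random function on $\mathbb T^2$ whose Fourier coefficients lie in the $r$th homogeneous chaos. Let $z\diamond f$ be the component of $z(t)f$ in the chaos of order $r+1$. Then*
$$
\mathbb E|\widehat{z\diamond f}(k)|^2\le(r+1)\sum_ma(k-m)\,\mathbb E|\widehat f(m)|^2 .
$$
*In particular, by (3.4), $\mathbb E\|z\diamond f\|_{H^{-1/2}}^2\lesssim_r\ell\,\mathbb E\|f\|_{L^2}^2$.*

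*Proof.* Write $\widehat z(t,j)=I_1(\phi_j)$ and $\widehat f(m)=I_r(f_m)$ with $f_m$ symmetric. The $\phi_j$ are orthogonal, $\|\phi_j\|^2=a(j)$, and $\mathbb E|\widehat f(m)|^2=r!\|f_m\|^2$. We have $\widehat{z\diamond f}(k)=I_{r+1}\big(\sum_m\phi_{k-m}\otimes f_m\big)$. Its second moment is at most $(r+1)!\sum_ma(k-m)\|f_m\|^2$. ∎

We also use two facts about random variables in Polish spaces [7].

- *Skorokhod representation.* A sequence that converges in law can be realized, together with its limit, on one probability space so that it converges almost surely.
- *Transfer* [7, Theorem 8.17]. Let $(A',B')$ be a random pair, let $A$ have the law of $A'$, and let $\vartheta$ be uniform on $[0,1]$ and independent of $A$. Then some measurable function $B$ of $(A,\vartheta)$ satisfies $(A,B)\overset{d}{=}(A',B')$.

## 4. Convergence of the second Picard iterates

We first record the regularity of the limit.

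**Lemma 4.1.** *Almost surely, $Z\in\mathcal E$, and $Z\in X^s(T)$ for all $s<\frac14$ and $T>0$.*

*Proof.* Let $V(t)=\int_0^te^{-it'\langle\nabla\rangle}\zeta(t')\,dt'$. The classical bound $|J_0(r)|\lesssim\langle r\rangle^{-1/2}$ gives
$$
\mathbb E|\widehat V(t,n)-\widehat V(t',n)|^2\lesssim\langle n\rangle^{-1/2}|t-t'|^{3/2}.
$$
By Kolmogorov's criterion, $V$ is continuous in $H^{s-1}$ for $s<\frac14$. Since $(\langle\nabla\rangle Z,\partial_tZ)=(\operatorname{Im},\operatorname{Re})\,e^{it\langle\nabla\rangle}V$, we get $Z\in X^s(T)$. Finally, $Z(t,x)$ is Gaussian with locally bounded variance $\mathbb E\|Z(t)\|_{L^2}^2$, so $Z\in L^3([0,T]\times\mathbb T^2)$. ∎

By Wick's theorem, $\xi_N$ has covariance $2\rho^2$. The Fourier coefficients of $2\rho(\tau)^2$ are $\kappa^+(\tau,n)+\kappa^-(\tau,n)$, where
$$
\kappa^\pm(\tau,n)=\sum_ma(m)a(m-n)\cos\big(\tau(\langle m\rangle\pm\langle m-n\rangle)\big),\qquad|\kappa^\pm|\le1 .
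$$
In particular, $\mathbb E|\widehat{\xi_N}(t,n)|^2\le2$. By (3.1),
$$
\mathbb E\|Z_N\|^2_{X^{-1/2}(T)}\lesssim1,\qquad\mathbb E\|\pi_R^\perp Z_N\|^2_{X^{-1/2}(T)}\lesssim R^{-1}.\tag{4.1}
$$

### 4.1. Tightness

**Lemma 4.2.** *Uniformly in $N$ and $t\le T$,*
$$
\mathbb E\|Z_N(t)\|_{H^{1/20}}^2\lesssim1.\tag{4.2}
$$
*Moreover, $\{Z_N\}$ is tight in $\mathcal E$.*

*Proof.* Let $F_r(\tau)=2\rho(\tau-r)^2$, so that $\|F_r\|_{L^\infty_\tau L^1_x}\le2$. Then
$$
\mathbb E|\widehat{Z_N}(t,n)|^2=\int_0^tS_n(t-r)\,\widehat{\mathcal IF_r}(t,n)\,dr .
$$
Multiply by $\langle n\rangle^{1/10}$ and sum in $n$. The Cauchy–Schwarz inequality and Lemma 3.2 give
$$
\mathbb E\|Z_N(t)\|^2_{H^{1/20}}\le\big\|\langle n\rangle^{\frac1{10}-\frac98}\big\|_{\ell^2(\mathbb Z^2)}\int_0^t\|\mathcal IF_r(t)\|_{H^{1/8}}\,dr\lesssim1 .
$$

The field $\pi_R^\perp Z_N(t)$ is stationary in $x$ and lies in the second chaos. Therefore
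$$
\mathbb E\|\pi_R^\perp Z_N(t)\|_{L^3}^2\lesssim\mathbb E\|\pi_R^\perp Z_N(t)\|_{L^2}^2\lesssim R^{-1/10}.
$$
With (4.1), this gives $\mathbb E\|\pi_R^\perp Z_N\|^2_{\mathcal E(T)}\lesssim R^{-1/10}$.

For fixed $R$, the equation $(\partial_t^2+1-\Delta)\pi_RZ_N=\pi_R\xi_N$ shows that $\pi_RZ_N$ has bounded second moment in $H^2([0,T];\pi_RL^2)$. This space embeds compactly in $\mathcal E(T)$. Hence $\{Z_N\}$ is tight in each $\mathcal E(T)$, and so in $\mathcal E$. ∎

### 4.2. Uniqueness of the limit

**Lemma 4.3.** *For fixed $\tau$ and $n$, we have $\kappa^-(\tau,n)\to J_0(\tau|n|)$.*

*Proof.* Extend $a$ to a radial function on $\mathbb R^2$ by the formula that defines it. For fixed $r$,
$$
\sum_{m\in\mathbb Z^2}\ \sup_{|x-m|\le r}|a(x)-a(m)|^2\lesssim_r\sum_ma(m)^2\langle m\rangle^{-2}+N^{-1}\longrightarrow0 .
$$
The first term comes from the mean value theorem. The second comes from the $O_r(N)$ lattice points within distance $r$ of the circle $|x|=N$, where $a\lesssim N^{-1}$.

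Let $[x]$ be the lattice point nearest to $x$. It follows that $a([x])$ and $a([x]-n)$ both differ from $a(x)$ by $o(1)$ in $L^2(\mathbb R^2)$. In particular, $\int a^2\,dx\to1$. The measure $a^2dx$ gives vanishing mass to bounded sets, and $\langle[x]\rangle-\langle[x]-n\rangle-n\cdot x/|x|\to0$ as $|x|\to\infty$. Therefore
$$
\kappa^-(\tau,n)=\int_{\mathbb R^2}a(x)^2\cos\Big(\tau\frac{n\cdot x}{|x|}\Big)dx+o(1)=J_0(\tau|n|)+o(1),
$$
by polar coordinates. ∎

*Proof of Proposition 2.1.* Let $\psi$ be real, continuous, compactly supported in $t\ge0$, and a trigonometric polynomial in $x$. Such functions form a vector space and separate the points of $\mathcal E$. By Lemma 4.2, it suffices to show that the space-time pairing $\langle Z_N,\psi\rangle$ converges in law to $\langle Z,\psi\rangle$. These pairings equal $\langle\xi_N,\phi\rangle$ and $\langle\zeta,\phi\rangle$, where $\phi=\mathcal I^*\psi$ belongs to the same class as $\psi$.

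The variance of $\langle\xi_N,\phi\rangle$ is the finite sum
$$
\sum_n\iint\overline{\widehat\phi(t,n)}\,\widehat\phi(t',n)\,(\kappa^++\kappa^-)(t-t',n)\,dt\,dt'.
$$
The weights $a(m)a(m-n)$ have total mass at most $1$, and each tends to zero. So the Riemann–Lebesgue lemma shows that the contribution of $\kappa^+$ tends to zero. By Lemma 4.3, the contribution of $\kappa^-$ tends to the variance of $\langle\zeta,\phi\rangle$.

Now $z$ is a linear function of a finite-dimensional real standard Gaussian vector $G$, and $\|z(t)\|_{L^2}^2\le(\max a)|G|^2$. Diagonalizing the quadratic form $\langle z^2,\phi\rangle$ gives
$$
\langle\xi_N,\phi\rangle\overset{d}{=}\sum_j\mu_j(G_j^2-1),\qquad\max_j|\mu_j|\le\|\phi\|_{L^1_tL^\infty_x}\max a\longrightarrow0 .
$$
The characteristic function of this variable at a fixed $\theta$ is $\exp\big(-\theta^2\sum\mu_j^2+O(\sum|\mu_j|^3)\big)$. Since the variance $2\sum\mu_j^2$ converges to that of the Gaussian variable $\langle\zeta,\phi\rangle$, the claim follows. ∎

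## 5. The other stochastic terms

Fix $T_0>0$. In this section all space-time norms are taken on $[0,T_0]$.

Let $Q$ be one of the projections $1$, $\pi_R$, $\pi_R^\perp$, identified with its set of frequencies. Define
$$
\Gamma_Q(\tau,n)=\sum_{j:\,n+j\in Q}a(j)\cos(\tau\langle j\rangle)S_{n+j}(\tau).
$$
This real multiplier is produced by contracting two copies of $z$:
$$
\mathbb E\Big[z(t)\,Q\frac{\sin((t-t')\langle\nabla\rangle)}{\langle\nabla\rangle}\big(z(t')e_n\big)\Big]=\Gamma_Q(t-t',n)\,e_n.\tag{5.1}
$$

**Lemma 5.1** (sine cancellation). *Let $R\ge2$, $|n|\le R/2$, $|\mu|\le\langle n\rangle$, and $0\le t\le T_0$. Then*
$$
\Big|\int_0^t\Gamma_{\pi_R^\perp}(\tau,n)e^{i\mu\tau}\,d\tau\Big|\lesssim\frac{\langle n\rangle^2}{R}.
$$

*Proof.* Replace the range $|n+j|>R$ by $|j|>R$. This changes $O(R\langle n\rangle)$ terms, each of size $O(R^{-2})$. For $|j|>R$, write
$$
2\cos(\tau\langle j\rangle)S_{n+j}(\tau)=\frac{\sin\big(\tau(\langle n+j\rangle+\langle j\rangle)\big)}{\langle n+j\rangle}+\frac{\sin\big(\tau(\langle n+j\rangle-\langle j\rangle)\big)}{\langle n+j\rangle}.
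$$
Since $|\mu|\le\langle n+j\rangle$, the integral of the first term against $e^{i\mu\tau}$ is $O(|j|^{-2})$. By Taylor's formula, the second term equals
$$
\langle j\rangle^{-1}\sin\big(\tau\,n\cdot j/\langle j\rangle\big)+O\big(\langle n\rangle^2|j|^{-2}\big).
$$
The main term here is odd in $j$, so its sum against the even weight $a(j)$ vanishes. What remains is bounded by $\langle n\rangle^2\sum_{|j|>R}|j|^{-3}\lesssim\langle n\rangle^2/R$. ∎

The effect of switching on the mode $e_n$ at time $r$ is described by
$$
\Psi_{n,r}=z\,\mathcal I\pi_M^\perp\big(\mathbf 1_{[r,\infty)}\,z\,e_n\big).
$$
We set
$$
\Lambda=K^{3/2}\sum_{|n|\le K}\int_0^{T_0}\|\Psi_{n,r}\|_{\mathcal N}\,dr .
$$

**Proposition 5.2.** *With probability tending to $1$,*
$$
\|z\|_{L^1_tW^{-1/2,6}}+\|zZ_N\|_{\mathcal N}+\|Z_N\|_{X^{-1/2}}\le\ell^2,\tag{5.2}
$$
$$
\|\pi_{2M}z\|_{L^1_tW^{-1/2,6}}+\|\pi_M(z\,\pi_KZ_N)\|_{\mathcal N}\le\ell^{-1/10},\tag{5.3}
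$$
$$
\|z\,\pi_K^\perp Z_N\|_{\mathcal N}+\Lambda\le K^{-1/40}.\tag{5.4}
$$

*Proof.* We show that the three left-hand sides have expectations $O(\ell^{3/2})$, $O(\ell^{-1/8})$, and $O(\ell^{1/2}K^{-1/32})$. Markov's inequality then gives the result. The last term of (5.2) is covered by (4.1).

**Step 1: the linear solution.** The variable $\langle\nabla\rangle^{-1/2}\pi_Rz(t,x)$ is Gaussian with variance $\sum_{|n|\le R}a(n)\langle n\rangle^{-1}$. By (3.4), the first terms of (5.2) and (5.3) have expectations $O(\ell^{1/2})$ and $O(\ell^{-1/8})$.

**Step 2: the products $z\,QZ_N$.** By the product formula and (5.1),
$$
\widehat{z\,QZ_N}(t,k)=\widehat{z\diamond QZ_N}(t,k)+2\int_0^t\Gamma_Q(t-t',k)\,\widehat z(t',k)\,dt'.
$$
The two terms lie in the third and first chaoses. Put $\gamma_Q(t,k)=\int_0^t\Gamma_Q(\tau,k)e^{i\tau\langle k\rangle}d\tau$. Lemma 3.3 gives
$$
\mathbb E|\widehat{z\,QZ_N}(t,k)|^2\le3\sum_{m\in Q}a(k-m)\,\mathbb E|\widehat{Z_N}(t,m)|^2+4a(k)|\gamma_Q(t,k)|^2.\tag{5.5}
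$$
We also have the trivial bound $|\gamma_Q(t,k)|\lesssim\sum_{j:\,k+j\in Q}a(j)\langle k+j\rangle^{-1}$. We multiply (5.5) by $\langle k\rangle^{-1}$ and sum in $k$, in three cases.

(a) Let $Q=1$. By (3.4) and (4.2), $\mathbb E\|zZ_N(t)\|^2_{H^{-1/2}}\lesssim\ell+\ell^3$.

(b) Let $Q=\pi_K$, and sum over $|k|\le M$ only. Then $a$ is evaluated only at frequencies at most $2M$. The second bound in (3.4) gives
$$
\mathbb E\|\pi_M(z\,\pi_KZ_N)(t)\|^2_{H^{-1/2}}\lesssim\ell^{-1/4}+\ell^{-3/4}.
$$

(c) Let $Q=\pi_K^\perp$. By (3.4) and (4.2), the first term of (5.5) contributes $O(\ell K^{-1/10})$. The second contributes at most a constant times
$$
\sum_{|k|\le N}\langle k\rangle^{-2}|\gamma_Q(t,k)|^2 .
$$
By Lemma 5.1, the part $|k|\le K^{1/4}$ of this sum is $O(K^{-1})$. For the rest, note that for $|k|\le N$, $\Gamma_Q(\tau,k)$ is the $k$th Fourier coefficient of
$$
F(\tau)=\rho(\tau)\sum_{K<|m|\le2N}S_m(\tau)e_m .
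$$
By the Cauchy–Schwarz inequality, $\|F(\tau)\|_{L^1}\lesssim\ell^{1/2}$. Lemma 3.2 therefore gives
$$
\sum_{K^{1/4}<|k|\le N}\langle k\rangle^{-2}|\gamma_Q(t,k)|^2\le K^{-1/16}\Big\|\int_0^te^{i\tau\langle\nabla\rangle}F(\tau)\,d\tau\Big\|^2_{H^{-7/8}}\lesssim\ell K^{-1/16}.
$$
Hence $\mathbb E\|z\,\pi_K^\perp Z_N(t)\|^2_{H^{-1/2}}\lesssim\ell K^{-1/16}$.

**Step 3: the quantity $\Lambda$.** Let $|n|\le K$ and $r\le t$. The function $f=\mathcal I\pi_M^\perp(\mathbf 1_{[r,\infty)}ze_n)(t)$ lies in the first chaos, and
$$
\mathbb E\|f\|_{L^2}^2\lesssim\sum_{|m|>M}\langle m\rangle^{-2}a(m-n)\lesssim M^{-1}.
$$
By (5.1),
$$
\Psi_{n,r}(t)=z\diamond f+e_n\int_0^{t-r}\Gamma_{\pi_M^\perp}(\tau,n)\,d\tau .
$$
Lemmas 3.3 and 5.1 give $\mathbb E\|\Psi_{n,r}(t)\|_{H^{-1/2}}\lesssim\ell^{1/2}M^{-1/2}+K^2M^{-1}$. Since $M=K^8$, we obtain $\mathbb E\Lambda\lesssim K^{7/2}\ell^{1/2}K^{-4}=\ell^{1/2}K^{-1/2}$. ∎

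## 6. Elimination of the high frequencies

*Proof of Proposition 2.2.* Let $\Omega_N$ be the event on which (5.2)–(5.4) hold. The argument on $\Omega_N$ is deterministic, and all norms are now taken on $[0,T]$.

Since $\pi_M(z\,\pi_Mf)=\pi_M(\pi_{2M}z\cdot\pi_Mf)$ and $M\ge K$, Lemma 3.1 gives
$$
\|zf\|_{\mathcal N}\lesssim\ell^2\|f\|_{X^{1/2}},\tag{6.1}
$$
$$
\|\pi_M(z\,\pi_Mf)\|_{\mathcal N}\lesssim\ell^{-1/10}\|\pi_Mf\|_{X^{1/2}},\tag{6.2}
$$
$$
\|\pi_M^\perp(z\,\pi_K^\perp f)\|_{\mathcal N}\lesssim\ell^2K^{-1/6}\|f\|_{X^{1/2}}.\tag{6.3}
$$
Since $w(0)=0$, we can write
$$
\pi_Kw=\sum_{|n|\le K}\int_0^T\partial_t\widehat w(r,n)\,\mathbf 1_{[r,\infty)}\,e_n\,dr,
$$
where $|\partial_t\widehat w(r,n)|\lesssim K^{3/2}\|w\|_{X^{-1/2}}$. By the definition of $\Lambda$ and (5.4),
$$
\|z\,\mathcal I\pi_M^\perp(z\,\pi_Kw)\|_{\mathcal N}\lesssim K^{-1/40}\|w\|_{X^{-1/2}}.\tag{6.4}
$$

Let $y=2\mathcal I(zw)$ and $v=\mathcal I(w^2)+y$, so that $w=Z_N+v$ by (2.1). Set
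$$
\Theta=1+\|w\|^2_{L^2_TL^3_x},\qquad p=\|\pi_My\|_{X^{1/2}},\qquad q=\|y\|_{X^{1/2}},\qquad b=\|z\,\pi_M^\perp v\|_{\mathcal N}.
$$
These quantities are finite because $w$ is smooth. By (3.2),
$$
\|\pi_Mv\|_{X^{1/2}}\lesssim\Theta+p,\qquad\|v\|_{X^{1/2}}\lesssim\Theta+q,\qquad\|\pi_M^\perp\mathcal I(w^2)\|_{X^{1/2}}\lesssim M^{-1/6}\Theta .
$$

Apply (3.1) to $zw=zZ_N+z\,\pi_Mv+z\,\pi_M^\perp v$. By (5.2) and (6.1),
$$
q\lesssim\ell^2(\Theta+p)+b.\tag{6.5}
$$
Now project the same decomposition by $\pi_M$, and split $Z_N=\pi_KZ_N+\pi_K^\perp Z_N$. By (5.3), (5.4), and (6.2),
$$
p\lesssim\ell^{-1/10}(\Theta+p)+b.\tag{6.6}
$$

To bound $b$, insert the equation for the high frequencies:
$$
\pi_M^\perp v=\pi_M^\perp\mathcal I(w^2)+2\mathcal I\pi_M^\perp(z\,\pi_K^\perp Z_N)+2\mathcal I\pi_M^\perp(z\,\pi_K^\perp v)+2\mathcal I\pi_M^\perp(z\,\pi_Kw).
$$
By (3.1), (5.4), and (6.3), the first three terms have $X^{1/2}$ norm at most a constant times
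$$
M^{-1/6}\Theta+K^{-1/40}+\ell^2K^{-1/6}(\Theta+q).
$$
We multiply these by $z$ using (6.1). For the last term we use (6.4), together with $\|w\|_{X^{-1/2}}\lesssim\ell^2+\Theta+q$. The result is
$$
b\lesssim\ell^4K^{-1/40}(\Theta+q).\tag{6.7}
$$

For large $N$, (6.5) and (6.7) give $q\lesssim\ell^2(\Theta+p)$, and hence $b\lesssim\ell^6K^{-1/40}(\Theta+p)$. Then (6.6) gives $p\lesssim\ell^{-1/10}\Theta$, so $q\lesssim\ell^2\Theta$. Finally,
$$
\|y\|_{X^{1/3}}\le p+M^{-1/6}q\lesssim\ell^{-1/10}\Theta .\qquad∎
$$

## 7. The limiting equation

**Lemma 7.1.** *Consider the equation $u=f+\mathcal I(u^2)$.*

*(i) For $f\in\mathcal E$, there is a unique maximal solution in $L^2_{\rm loc}([0,T^*(f));L^3)$, with $T^*(f)>0$. If $T^*(f)<\infty$, then $\|u\|_{L^2_tL^3_x}\to\infty$ as $t\uparrow T^*(f)$.*

*(ii) Let $T\le T_0$. If $u,u'$ are solutions on $[0,T]$ with sources $f,f'\in\mathcal E(T)$, and both have $L^2_TL^3_x$ norm at most $B$, then*
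$$
\|u-u'\|_{\mathcal E(T)}\le C(B,T_0)\|f-f'\|_{\mathcal E(T)}.
$$

*Proof.* By (3.2), $D(t)=\|u-u'\|^2_{L^2_tL^3_x}$ satisfies
$$
D(t)\le2\|f-f'\|^2_{L^2_TL^3_x}+CB^2\int_0^tD(t')\,dt'.
$$
Gronwall's inequality and another application of (3.2) prove (ii), and hence uniqueness.

By (3.2) again, $\|\mathcal I(uu')\|_{L^2_\tau L^3_x}\lesssim\tau^{1/2}\|u\|_{L^2_\tau L^3_x}\|u'\|_{L^2_\tau L^3_x}$. This gives a local solution by contraction. A solution with finite norm on a bounded interval $[0,t_*)$ extends past $t_*$: apply the same contraction at time $t_*$, with source $f+\mathcal I(\mathbf 1_{[0,t_*)}u^2)$. ∎

By (i), (ii), and a continuity argument, $T^*$ is lower semicontinuous and $u$ depends continuously on $f$ before $T^*$. In particular, both are measurable functions of $f$.

The lemma also applies to (1.1), with the smooth source $f=z_N-\mathcal I\sigma_N$. In that case (3.1) and Sobolev's inequality place $u_N$ successively in $X^{2/3}$, $X^1$, and $X^{3/2}$, and then in every $X^s$ by the algebra property. So the lifespan $T_N^*$ of the smooth solution is the one given by Lemma 7.1.

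*Proof of Proposition 1.1.* Lemmas 4.1 and 7.1 with $f=Z$ give a solution on $[0,T^*(Z))$. By (3.2), it lies in $X^s(T)$ for all $s<\frac14$ and $T<T^*(Z)$.

Conversely, let $u=Z+v$ be a solution in $X^s(T)$ with $0<s<\frac14$. Suppose that $v\in X^r(T)$ with $0<r\le\frac13$. Then $u\in L^2_TL^{2/(1-r)}_x$, so $u^2\in L^1_TH^{2r-1}$ and $v\in X^{2r}(T)$. Starting from $r=s$ and iterating, we find $u\in L^2_TL^3_x$. This proves uniqueness and shows that $T_{\max}=T^*(Z)$.

It remains to prove that $T_{\max}<\infty$. Fix a nonzero real $\chi\in C_c^\infty((0,1))$, and let $\eta_k=\chi(t-k)^4(2+\cos x_1)$ for $k\ge0$. With $\mathcal L=\partial_t^2+1-\Delta$, we have $|\mathcal L\eta_k|\lesssim\eta_k^{1/2}$. On the event $\{T_{\max}=\infty\}$, completing the square gives
$$
\langle\zeta,\eta_k\rangle=\iint\big(u\,\mathcal L\eta_k-u^2\eta_k\big)\,dx\,dt\le C\quad\text{for all }k.\tag{7.1}
$$
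The zero mode of $\zeta$ is constant in time. So, up to a term independent of $k$, the left-hand side equals
$$
G_k=\int\chi(t-k)^4\operatorname{Re}\widehat\zeta(t,(1,0))\,dt .
$$
This is a stationary Gaussian sequence. Its variance is positive, since $J_0>0$ on $[-1,1]$, and its covariance tends to zero, since $J_0$ decays. Thus, as $k\to\infty$, the vector $(G_k,G_{2k},\dots,G_{jk})$ converges in law to $j$ independent copies of $G_0$. It follows that
$$
\mathbb P\big(\sup_kG_k\le R\big)\le\mathbb P(G_0\le R)^j
$$
for all $j$ and $R$. Hence $\sup_kG_k=\infty$ almost surely, and (7.1) has probability zero. ∎

## 8. Proof of the main result

**Step 1: coupling.** By Proposition 2.1 and the Skorokhod representation, there are copies $\widetilde Z_N$ of $Z_N$ and $\widetilde Z$ of $Z$ on an auxiliary space such that $\widetilde Z_N\to\widetilde Z$ in $\mathcal E$ almost surely. By transfer, we may assume that this space also carries a time $\widetilde T$ with $(\widetilde Z,\widetilde T)\overset{d}{=}(Z,T)$.

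On the original space, $g_{(N+1,0)}$ is independent of $Z_N$ and provides a uniform random variable. A second transfer therefore gives $(Z^N,T^N)$ on the original space with
$$
(Z_N,Z^N,T^N)\overset{d}{=}(\widetilde Z_N,\widetilde Z,\widetilde T).
$$
In particular, $Z_N-Z^N\to0$ in probability in $\mathcal E$.

Let $u^N$ solve $u^N=Z^N+\mathcal I((u^N)^2)$. Then $0<T^N<T^*(Z^N)$ almost surely, and $(T^N,\vec u^{\,N}(\cdot\wedge T^N))$ has the law of $(T,\vec u(\cdot\wedge T))$. Define
$$
T_N=\begin{cases}T^N&\text{if }T^N<T_N^*,\\ T_N^*/2&\text{otherwise.}\end{cases}
$$
Then $T_N>0$, and $u_N$ exists on $[0,T_N]$.

**Step 2: comparison.** Given $\delta>0$, choose $T_0$ and $B$ so that the event
$$
A_N=\big\{T^N\le T_0,\ \|u^N\|_{L^2([0,T^N];L^3)}\le B\big\}
$$
has probability at least $1-\delta$. This probability does not depend on $N$. Let $\Omega_N$ be given by Proposition 2.2, and work on $A_N\cap\Omega_N$.

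By (2.1), $w_N$ solves the equation of Lemma 7.1 with source $Z_N+2\mathcal I(z_Nw_N)$. Suppose that $t\le T^N$, $t<T_N^*$, and $\|w_N\|_{L^2_tL^3_x}\le B+1$. Then Lemma 7.1(ii) and Proposition 2.2 give
$$
\|w_N-u^N\|_{\mathcal E(t)}\le d_N:=C(\alpha,B,T_0)\big(\|Z_N-Z^N\|_{\mathcal E(T_0)}+\ell^{-1/10}\big),\tag{8.1}
$$
and $d_N\to0$ in probability.

When $d_N<1$, (8.1) improves the assumed bound to $\|w_N\|_{L^2_tL^3_x}\le B+d_N<B+1$. This norm is continuous in $t$, and it diverges at $T_N^*$ if $T_N^*<\infty$. Hence $T_N^*>T^N$, so $T_N=T^N$, and (8.1) holds at $t=T^N$.

Now use $u_N=z_N+w_N$ and (3.5), and let $\delta\to0$. We obtain $\mathbb P(T_N=T^N)\to1$ and
$$
\sup_{t\ge0}\big\|\vec u_N(t\wedge T_N)-\vec u^{\,N}(t\wedge T^N)\big\|_{\vec H^{-1/2-\varepsilon}}\longrightarrow0\quad\text{in probability}.
$$
Since $(T^N,\vec u^{\,N}(\cdot\wedge T^N))$ has the law of $(T,\vec u(\cdot\wedge T))$ for every $N$, Theorem 1.2 follows. ∎
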